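\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\bH}{\mathbf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{The Tate conjecture, the Bott element and the decomposition of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the conjectures of Tate and Beilinson over finite fields of odd characteristic $p$. We prove that the diagonal of a smooth projective variety over $\overline{\F}_p$, multiplied by a fixed integer and by a single Bott element, factors through an elliptic curve in motivic cohomology with finite coefficients. Hence, away from finitely many primes and over every extension field, one Bott element kills the kernel of the map from motivic to \'etale cohomology, and the coniveau spectral sequence degenerates at $E_3$. This holds in every dimension and is optimal.
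\end{abstract}
\maketitle

\section{Introduction}
Fix an odd prime $p$ and an algebraic closure $\F$ of $\F_p$. The letter $\ell$ denotes a prime different from $p$, and $m$ a positive integer prime to $p$. For a smooth variety $Z$ over a field of characteristic $p$, let
$$c:H^i_M(Z,\Z/m(n))\longrightarrow H^i(Z,\Z/m(n))$$
be the map from motivic to \'etale cohomology. It is compatible with products, pull-backs, proper push-forwards and Bockstein maps (see \cite{GL}). A primitive $m$-th root of unity in $\F$ defines the \emph{Bott element} $\tau\in H^0_M(\F,\Z/m(1))=\mu_m$.

\subsection{Conjectures}
Our hypothesis is the following conjecture of Tate \cite{Tate} and Beilinson \cite{Bei}.

\begin{conjecture}\label{conj}
Let $Z$ be a smooth projective variety over a finite field $\F_q$ of characteristic $p$ and let $i\geq0$.
\begin{itemize}
\item $T(Z,i,\ell)$: The map $CH^i(Z)\otimes\Ql\to H^{2i}(Z_\F,\Ql(i))^{\pi_1(\F_q)}$ is surjective.
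\item $R(Z,i)$: Every numerically trivial element of $CH^i(Z)$ is torsion.
\end{itemize}
\end{conjecture}

We write $TB(p)$ for the assertion that both statements hold for all $Z$, all $i$ and one prime $\ell$. Conjecture \ref{conj} concerns rational coefficients and finite fields. Ambrosi \cite{Amb} showed that it implies the Tate conjecture over all finitely generated fields of characteristic $p$. We use his theorem to show that it also has strong consequences for finite coefficients, over arbitrary extensions of $\F$.

\subsection{Consequences for finite coefficients}
\subsubsection{Main result}
\begin{theorem}\label{main}
Assume $TB(p)$. Let $X$ be a connected smooth projective $\F$-variety of dimension $d$ and let $E$ be an elliptic curve over $\F$. There is an integer $N\geq1$ such that, for every $m$ prime to $p$,
$$N\cdot\tau\cdot[\Delta_X]=\sum_k\beta_k\circ\alpha_k\qquad\text{in }H^{2d}_M(X\times X,\Z/m(d+1))$$
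for finitely many bihomogeneous classes $\alpha_k\in H^*_M(X\times E,\Z/m(*))$ and $\beta_k\in H^*_M(E\times X,\Z/m(*))$.
\end{theorem}

A decomposition of the diagonal in the sense of Bloch and Srinivas \cite{BS} exists only for varieties with small Chow groups. In Theorem \ref{main} there is no restriction on $X$.

\subsubsection{Extensions of the base field}
Let $\cH^b$ be the Zariski sheaf associated with $U\mapsto H^b(U,\Z/m)$.

\begin{corollary}\label{corfields}
Assume $TB(p)$ and let $X$ be a smooth projective $\F$-variety. There is an $N\geq1$ such that the following hold for every $m$ prime to $pN$ and every field $L\supseteq\F$.
\begin{enumerate}
\item For all $i$ and $n$, the kernel of $c:H^i_M(X_L,\Z/m(n))\to H^i(X_L,\Z/m(n))$ is killed by $\tau$.
\item The coniveau spectral sequence $E_2^{a,b}=H^a(X_L,\cH^b)\Rightarrow H^{a+b}(X_L,\Z/m)$ degenerates at $E_3$.
\end{enumerate}
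\end{corollary}

The kernel in (1) can be nonzero (Remark \ref{sharp}), so neither assertion can be improved.

\subsubsection{The case $L=\F$}
Finiteness of the groups $H^i_M(X,\Z/m(n))$ is an open problem. We obtain it after one multiplication by $\tau$.

\begin{corollary}\label{corF}
Assume $TB(p)$ and let $X$ be a smooth projective $\F$-variety. There is an $N\geq1$ such that the following hold for every $m$ prime to $pN$.
\begin{enumerate}
\item The groups $\tau\cdot H^i_M(X,\Z/m(n))$ are finite. For $i<2n$, the map $c$ identifies them with $H^i(X,\Z/m(n+1))$.
\item For $b-a\geq3$ the sequence
$$H^{a-2}(X,\cH^{b+1})\xrightarrow{d_2}H^a(X,\cH^b)\xrightarrow{d_2}H^{a+2}(X,\cH^{b-1})$$
is exact.
\item The map $K_j(X;\Z/m)\to K_j^{\text{\'et}}(X;\Z/m)$ is surjective for every $j\geq1$. For every $j\geq0$, its kernel is killed by the Bott element of $K_2(\F;\Z/m)$.
\end{enumerate}
\end{corollary}

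Thus the Quillen--Lichtenbaum comparison holds in all positive degrees, up to classes killed by one Bott element.

\subsubsection{What is not proved}
All these results are conditional. Conjecture \ref{conj} is applied to auxiliary varieties, so the proof of the Tate conjecture for abelian varieties over finite fields (see \cite{Milne26}) does not make them unconditional for abelian varieties. We do not know whether the kernel of $c$ vanishes for $L=\F$ and $m$ prime to $pN$, and we do not treat $p=2$.

\subsection{Previously known results}
\subsubsection{Inverting the Bott element}\label{BL}
\'Etale $K$-theory and \'etale cohomology are obtained from their algebraic counterparts by inverting the Bott element (Thomason \cite{Tho}, Levine \cite{Lev}). More precisely, by the theorem of Rost and Voevodsky \cite{Voe}, the motivic complex $\Z/m(n)$ is the truncation $t_{\leq n}R\epsilon_*\mu_m^{\otimes n}$, where $\epsilon$ is the map from the \'etale to the Zariski site. So $c$ is bijective for $i\leq n$ and injective for $i=n+1$, and its kernel is the $\tau$-power torsion. The resulting bound for the exponent of this torsion grows linearly with the dimension.

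\subsubsection{Rational coefficients}
Soul\'e \cite{Sou} introduced the method of killing Chow groups by polynomials in the Frobenius. The consequences of Conjecture \ref{conj} for rational and for \'etale motivic cohomology were worked out by Geisser \cite{Gei} and Kahn \cite{Kahn}. Balkan and Schreieder \cite{BaS} relate the conjecture to birational invariants.

\subsubsection{Torsion cycles}
In characteristic zero $c$ need not be surjective for $(i,n)=(3,2)$, by Bloch and Esnault \cite{BE}. Schoen \cite{Sch98,Sch99} discovered that, over $\F$, the Tate conjecture produces many torsion cycles. He finds extra Tate classes on hyperplane sections by combining monodromy with the Chebotarev theorem. See Scavia and Suzuki \cite{SS} for recent results in this direction on the third unramified cohomology. Proposition \ref{key} below is a surjectivity statement of Schoen's type, and its proof follows his method. Lemma \ref{tube} is an \'etale version of Schnell's theorem on the tube map \cite{Schnell}. These works concern the image of $c$, whereas Theorem \ref{main} controls its kernel.

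\section{Proof of Theorem \ref{main}}
We assume $TB(p)$ from now on.

\subsection{Strategy}
Under $TB(p)$ every motive over $\F$ is, after extending the coefficients, a sum of motives of rank one. On a motive of rank one, every motivic self-correspondence is a scalar, and this scalar can be computed in \'etale cohomology. In odd degree it is therefore enough to find one motivic class on the motive and one on its dual whose pairing is $\tau$. Even degrees are reduced to odd ones by multiplying with $E$.

The required classes come from torsion cycles supported on hypersurface sections over finite fields. The Tate conjecture for an individual section gives no bound on denominators. So we apply it only once, over the function field of the family, to the determinant of the vanishing cohomology. We then contract the resulting cycle with the Frobenius of each closed fibre.

\subsection{Preliminary reductions}
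\begin{fact}\label{tb}
The following are consequences of $TB(p)$.
\begin{enumerate}
\item The category of Chow motives over $\F$ with rational coefficients is abelian and semisimple \cite{Jan92}.
\item For every smooth projective $Z$ over $\F_q$ and every $\ell$, the map in $T(Z,i,\ell)$ is bijective and the Frobenius acts semisimply on $H^*(Z_\F,\Ql)$ (\cite[Theorem 2.9]{Tate}, \cite{Milne07}).
\item The Tate conjecture holds over every finitely generated field of characteristic $p$ \cite{Amb}.
\end{enumerate}
\end{fact}

For (3), note that the Tate conjecture and semisimplicity pass from projective to proper varieties by de Jong's alterations. The K\"unneth projectors of $Z$ are polynomials in the Frobenius, independent of $\ell$. By (2) they define projectors $\pi_i^Z$ in the rational Chow group.

\begin{fact}[Gabber \cite{Gab}]\label{gabber}
Let $Z$ be smooth and projective over an algebraically closed field of characteristic $p$. Then $H^*(Z,\Zl)$ is torsion free for almost all $\ell$. In particular, one integer kills its torsion for all $\ell$.
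\end{fact}

To avoid keeping track of such integers, put
$$\bH^i_M(Z,n)=\Big(\prod_mH^i_M(Z,\Z/m(n))\Big)\otimes\Q$$
for $Z$ smooth and projective over $\F$, and define $\bH^i(Z,n)$ in the same way with \'etale cohomology. Correspondences with rational coefficients act on these groups, compatibly with $c$. By Fact \ref{gabber}, a correspondence which vanishes on $H^i(Z,\Ql)$ for all $\ell$ vanishes on $\bH^i(Z,n)$.

\begin{proposition}\label{key}
For every smooth projective $\F$-variety $X$ and every $n\geq1$, the map $c:\bH^{2n-1}_M(X,n)\to\bH^{2n-1}(X,n)$ is surjective. Equivalently, the cokernel of
$$c:H^{2n-1}_M(X,\Z/m(n))\to H^{2n-1}(X,\Z/m(n))$$
is killed by a positive integer independent of $m$.
\end{proposition}

We first deduce Theorem \ref{main} from this. For $Z$ connected of dimension $d$, let $D_m\subseteq H^{2d}_M(Z\times Z,\Z/m(d+1))$ be the subgroup generated by the exterior products of bihomogeneous motivic classes on $Z$. Put $\mathbf D(Z)=(\prod_mD_m)\otimes\Q$. This subspace of $\bH^{2d}_M(Z\times Z,d+1)$ is stable under composition on either side with elements of $CH^d(Z\times Z)\otimes\Q$.

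\begin{lemma}\label{odd}
Let $j$ be odd and let $\pi\in CH^d(Z\times Z)\otimes\Q$ be a projector with $\pi=\pi\circ\pi_j^Z$. Then $\tau\pi\in\mathbf D(Z)$.
\end{lemma}

\begin{proof}
By the K\"unneth formula and Fact \ref{gabber}, a fixed multiple of $\pi$ has its $\ell$-adic class in the image of $H^{2d-j}(Z,\Zl)\otimes H^j(Z,\Zl)$, for all $\ell$ (we omit the twists). Both degrees are odd. Up to a fixed multiple, Proposition \ref{key} lifts the two factors to motivic classes of weights $(2d-j+1)/2$ and $(j+1)/2$, and these weights add up to $d+1$. So there is
$$u\in\mathbf D(Z)\quad\text{with}\quad c(u)=c(\tau\pi).$$

Fix $\ell$ and an embedding $\overline\Q\subset\overline\Q_\ell$. By Fact \ref{tb}(2), the endomorphism algebra of the motive $(Z,\pi)$ becomes, over $\overline\Q_\ell$, the centralizer of a semisimple endomorphism of $\pi H^j(Z,\overline\Q_\ell)$. Its primitive idempotents therefore have rank one. Write $\pi=\sum_ae_a$, where the $e_a\in CH^d(Z\times Z)\otimes\overline\Q$ are orthogonal projectors of rank one.

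Let $e$ be one of them, and let $\langle\ ,\ \rangle$ denote the product on $Z\times Z$ followed by push-forward to the point. Consider the operators
$$w\longmapsto e\circ w\circ e,\qquad\qquad w\longmapsto-\langle w,{}^te\rangle\,e.$$
Each is given by an element of $CH^{2d}(Z^4)\otimes\overline\Q$. They agree on $H^*(Z\times Z,\overline\Q_\ell)$. Indeed, both vanish outside degree $2d$. In degree $2d$ both send $w$ to $\mathrm{Tr}(w\circ e\mid H^j)\,e$: the first because $e$ has rank one, the second by the Lefschetz trace formula, since $j$ is odd.

By Fact \ref{tb}(2) the two elements of $CH^{2d}(Z^4)\otimes\overline\Q$ are equal. So the two operators also agree on motivic cohomology, and
$$e\circ u\circ e=-\langle u,{}^te\rangle\,e.$$
The element $\langle u,{}^te\rangle$ lies in $\bH^0_M(\F,1)\otimes\overline\Q$, on which $c$ is injective. It is thus equal to $\tau\langle\pi,{}^te\rangle=-\tau$. Summing over $a$, we get
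$$\tau\pi=\sum_ae_a\circ u\circ e_a\in\mathbf D(Z)\otimes\overline\Q.$$
Since $\tau\pi$ has rational coefficients, it lies in $\mathbf D(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Z=X\times E$. Let $\mathrm{tr}_E$ be the map from the motivic cohomology of $Z\times Z$ to that of $X\times X$ given by restricting to $X\times E\times X$, along the diagonal of $E$, and pushing forward. Up to sign, it sends an exterior product $\alpha\times\beta$ to ${}^t\beta\circ\alpha$. Moreover
$$\mathrm{tr}_E(\pi_i^X\times\pi_0^E)=\pi_i^X,\qquad \mathrm{tr}_E(\pi_i^X\times\pi_1^E)=-2\pi_i^X.$$
Apply Lemma \ref{odd} to $\pi_i^X\times\pi_0^E$ when $i$ is odd, and to $\pi_i^X\times\pi_1^E$ when $i$ is even. This gives $\tau[\Delta_X]=\sum_i\tau\pi_i^X\in\mathrm{tr}_E(\mathbf D(Z))$. Clearing denominators yields the theorem.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We argue by induction on $n$. For $n=1$ the map $c$ is bijective. Let $n\geq2$. We may suppose that $X$ is connected and that $m=\ell^r$.

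\subsubsection{Choice of a family}\label{family}
Let $f:X'\to X$ be a morphism of smooth projective varieties such that $f^*$ is injective on $H^{2n-1}(X,\Ql)$ for all $\ell$. By Fact \ref{tb}(1) there is a correspondence $\sigma$ with $f^*\sigma f^*=f^*$. Then $\sigma f^*$ is the identity on every $H^{2n-1}(X,\Ql)$, hence on $\bH^{2n-1}(X,n)$. So the proposition for $X'$ implies it for $X$.

We apply this to a product with a projective space, then to a smooth linear section, and then, if necessary, to the blow-up of a point. We may thus assume that
$$\dim X=2n-1\qquad\text{and}\qquad b_{2n-2}(X)\text{ is odd}.$$
Choose a model of $X$ and of a projective embedding over a finite field $\F_q$. Let $s$ be a large even integer, and let $\mathcal Y\to S$ be the universal family of smooth hypersurface sections of degree $s$. Denote by $Y$ its geometric generic fibre and by $\iota$ the inclusion of any fibre in $X$.

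The weak Lefschetz theorem and the Gysin sequence give an exact sequence of $\pi_1(S)$-modules
\begin{equation}\label{ext}
0\to P\to\cE\to V\to0,
\end{equation}
where $\cE=H^{2n-1}(X\setminus Y,\Zl(n))$ and
\begin{align*}
P&=H^{2n-1}(X,\Zl(n))\big/\,[Y]\cdot H^{2n-3}(X,\Zl(n-1)),\\
V&=\ker\big(\iota_*:H^{2n-2}(Y,\Zl(n-1))\to H^{2n}(X,\Zl(n))\big).
\end{align*}
The geometric fundamental group acts trivially on $P$. By the hard Lefschetz theorem \cite{Weil2},
\begin{equation}\label{decomp}
H^*(Y,\Ql)=\mathrm{Im}(\iota^*)\oplus\ker(\iota_*)
\end{equation}
is an orthogonal decomposition, and its second summand is $V\otimes\Ql$.

The rank $b=b_{2n-2}(Y)-b_{2n-2}(X)$ of $V$ is \emph{odd}. Indeed, $\chi(Y)$ is the degree of $c(T_X)\cdot[Y]/(1+[Y])$, which is divisible by $s$, and $\chi(Y)\equiv b_{2n-2}(Y)$ modulo $2$ by Poincar\'e duality. Since $s$ is large, $b\geq3$.

Fix an integer $N_0\geq1$ killing the torsion of $H^*(X,\Zl)$ and of $H^*(Y,\Zl)$ for all $\ell$.

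\subsubsection{Using the Tate conjecture over the function field}
By Fact \ref{tb}(1) there is a correspondence $\Lambda$ on $X$ with $(\iota_*\iota^*)\Lambda(\iota_*\iota^*)=\iota_*\iota^*$. By (\ref{decomp}), the correspondence $\pi_V=1-\iota^*\Lambda\iota_*$ induces the orthogonal projector onto $V\otimes\Ql$ for every $\ell$.

The alternating tensors in $(V\otimes\Ql)^{\otimes b}$ form a line in the middle cohomology of $Y^b$. Since $\pi_1(S)$ acts on $V\otimes\Ql$ by isometries, it acts on this line by $\pm1$. Use Fact \ref{tb}(3) for one prime, apply $\pi_V^{\otimes b}$, antisymmetrize and clear denominators. We obtain a cycle
$$\delta\in CH^{b(n-1)}(Y^b)$$
whose class lies on this line for every $\ell$ and whose self-intersection number is a nonzero integer. In particular its class is nonzero for every $\ell$. For almost all $\ell$, the module $V$ is a unimodular orthogonal summand of $H^{2n-2}(Y,\Zl(n-1))$, and $\delta$ generates the module of alternating tensors in $V^{\otimes b}$.

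Multiply $\delta$ by a power of $p$ and enlarge $\F_q$ if necessary. Then $\delta$ spreads out to a cycle on the $b$-fold fibre power of $\mathcal Y$ over $S'$, where $S'\to S$ is \'etale and $S'$ is geometrically connected over $\F_q$. Put $\Pi=\pi_1(S'_\F)$.

For $g\in\pi_1(S')$, apply the contraction
$$x_1\otimes\dots\otimes x_b\longmapsto\langle x_1,gx_2\rangle\langle x_3,gx_4\rangle\cdots\langle x_{b-2},gx_{b-1}\rangle\,x_b$$
to the class of $\delta$ modulo torsion. The result is an element of $H^{2n-2}(Y,\Zl(n-1))$ modulo torsion. Its product with $N_0$ is a well defined element $v(g)\in V$, which depends continuously on $g$. Since $\delta$ is invariant, $v(hgh^{-1})=h\,v(g)$ for all $h$. In particular $g$ fixes $v(g)$.

Let $\kappa=\Ql$ with $\ell$ arbitrary, or $\kappa=\F_\ell$ with $\ell$ large, and put $V_\kappa=V\otimes\kappa$. The image of $v(g)$ in $V_\kappa$ depends only on the action of $g$ on $V_\kappa$. Up to signs and a common nonzero factor, its coordinates are the Pfaffians of size $b-1$ of the alternating form $\langle x,(g-g^{-1})y\rangle$. Therefore
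\begin{equation}\label{pf}
v(g)\neq0\text{ in }V_\kappa\iff g-g^{-1}\text{ has rank }b-1\text{ on }V_\kappa.
\end{equation}

For $g\in\Pi$, choose a lift $\widetilde v\in\cE$ of $v(g)$ and put
$$a(g)=(g-1)\widetilde v\in P.$$
This does not depend on the lift.

\subsubsection{Monodromy}
We show that the elements $a(g)$ generate $P$ up to bounded index.

\begin{fact}\label{mono}
Let $s$ be sufficiently large.
\begin{enumerate}
\item For every $\ell$, the image of $\pi_1(S_\F)$ is Zariski dense in $O(V\otimes\Ql)$ (Katz \cite[\S2]{Katz}).
\item For almost all $\ell$, the image of $\Pi$ contains the image of a hyperspecial maximal compact subgroup of $\mathrm{Spin}(V\otimes\Ql)$ (Cadoret--Hui--Tamagawa \cite{CHT}, given (1)).
\item If $\ell$ is large with respect to $b$ and $G\subseteq GL_b(\F_\ell)$ acts semisimply, then $H^1(G,\F_\ell^b)=0$ (Nori \cite[Theorem E]{Nori}).
\end{enumerate}
\end{fact}

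The group $\Pi$ fixes $\delta$, and $\mathfrak{so}_b$ is simple. So by (1) the image of $\Pi$ is open in $SO(V\otimes\Ql)$. In (2), the maximal compact subgroup preserves the unimodular lattice $V$, so it is $\mathrm{Spin}(V)(\Zl)$. For large $\ell$ the image of $\Pi$ in $SO(V/\ell)$ thus contains the image of $\mathrm{Spin}(V)(\F_\ell)$, and in particular all squares.

For both choices of $\kappa$, it follows that $\Pi$ acts irreducibly on $V_\kappa$ and that some $g\in\Pi$ satisfies (\ref{pf}). To find $g$ when $\kappa=\F_\ell$, write $V_\kappa$ as an orthogonal sum of planes and one line, and take the square of a generating rotation in each plane.

\begin{lemma}\label{tube}
There is no nonzero $\pi_1(S_\F)$-invariant linear form on $\cE\otimes\kappa$.
\end{lemma}

\begin{proof}
Put $D=2n-1$. Since $X\setminus Y$ is affine of dimension $D$, we have $\cE\otimes\kappa=H^D(X\setminus Y,\kappa(n))$. Up to twist, its dual is $H^D_c(X\setminus Y,\kappa)$. It is enough to show that this space has no invariants under the monodromy of a Lefschetz pencil $(Y_t)_{t\in\PP^1}$ of sections of degree $s$.

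Let $B$ be the base locus of the pencil and let $j:U\to\PP^1$ be the locus of smooth fibres. Consider
$$W=\{(x,t)\in X\times\PP^1:x\notin Y_t\},\qquad \rho:W\to\PP^1.$$
The fibres of $\rho$ are smooth and affine of dimension $D$, so $R^i\rho_!\kappa=0$ for $i<D$. Also $W$ is an $\mathbb A^1$-bundle over $X\setminus B$. Hence, up to twist,
$$H^0(\PP^1,R^D\rho_!\kappa)=H^D_c(W,\kappa)=H_c^{D-2}(X\setminus B,\kappa).$$
The last group is dual to $H^{D+2}(X\setminus B,\kappa)$, which vanishes because $X\setminus B$ is a union of two affine open subsets.

It remains to check that $R^D\rho_!\kappa=j_*j^*R^D\rho_!\kappa$. Let $f$ be the projection to $\PP^1$ of the total space of the pencil. There is a distinguished triangle $R\rho_!\kappa\to R\Gamma(X,\kappa)\to Rf_*\kappa$ whose middle term is constant. So at a point $t\notin U$ the vanishing cycles of $R\rho_!\kappa$ are those of $Rf_*\kappa$, shifted by one.

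The fibres of $f$ have even dimension and $p\neq2$. By Picard--Lefschetz theory \cite[\S4]{Weil1}, these vanishing cycles form a line $\Phi$ in degree $D$, on which the inertia group acts through its nontrivial quadratic character. The exact sequence
$$0\to(R^D\rho_!\kappa)_t\to(R^D\rho_!\kappa)_{\overline\eta}\to\Phi$$
then identifies the stalk at $t$ with the inertia invariants of the generic stalk.
\end{proof}

\begin{lemma}\label{span}
There is an integer $N_1\geq1$ such that, for every $\ell$, the $\Zl$-span of $a(\Pi)$ contains $N_1P$.
\end{lemma}

\begin{proof}
We prove that no nonzero linear form $\lambda:P\otimes\kappa\to\kappa$ vanishes on $a(\Pi)$. Taking $\kappa=\Ql$, this shows that the span has finite index for every $\ell$. Taking $\kappa=\F_\ell$, it shows that the span is $P$ for almost all $\ell$.

Push (\ref{ext}) out along $\lambda$ to get an extension
$$0\to\kappa\to\cE_\lambda\to V_\kappa\to0.$$
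By Lemma \ref{tube} it does not split over $\pi_1(S_\F)$. The image of $\Pi$ in this group has finite index, which we may assume invertible in $\kappa$. So the extension does not split over $\Pi$ either.

Let $\Gamma$ and $\overline\Gamma$ be the images of $\Pi$ in $GL(\cE_\lambda)$ and in $GL(V_\kappa)$. The kernel of $\Gamma\to\overline\Gamma$ is a $\overline\Gamma$-stable subgroup of $\mathrm{Hom}(V_\kappa,\kappa)$. If it were trivial, the extension would split: for $\kappa=\Ql$ because the Lie algebra of $\Gamma$ would be semisimple, and for $\kappa=\F_\ell$ by Fact \ref{mono}(3). By irreducibility, the kernel therefore spans $\mathrm{Hom}(V_\kappa,\kappa)$.

Choose $g\in\Pi$ satisfying (\ref{pf}), and an element $w$ of this kernel with $w(v(g))\neq0$. Let $g'\in\Pi$ act on $\cE_\lambda$ as $(1+w)g$. Then $v(g')=v(g)$ in $V_\kappa$, and
$$\lambda(a(g'))=\lambda(a(g))+w(v(g)).$$
So $\lambda(a(g))$ and $\lambda(a(g'))$ cannot both vanish.
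\end{proof}

\subsubsection{Specialization}
Put $H=H^{2n-1}(X,\Zl(n))$. Let $Q=q^f$, and let $\varphi$ be the geometric Frobenius of $\F_Q$. The Hochschild--Serre spectral sequence identifies $H/(\varphi-1)H$ with the kernel of $H^{2n}(X_{\F_Q},\Zl(n))\to H^{2n}(X,\Zl(n))$. We say that $h\in H$ \emph{represents} a cycle $z\in CH^n(X_{\F_Q})$ if the class of $z$ is the image of $h$.

\begin{lemma}\label{spec}
Let $g\in\Pi$ and $r\geq1$. For every sufficiently large and divisible $f$, there is a cycle $z\in CH^n(X_{\F_Q})$ represented by an element $h\in H$ whose image in $P/\ell^r$ is a unit multiple of $a(g)$.
\end{lemma}

\begin{proof}
By continuity, there is an open normal subgroup $\Pi'$ of $\pi_1(S')$ with the following property. For every $g'\in g\Pi'$, the element $v(g')$ has a lift $\widetilde v\in\cE$ such that
\begin{equation}\label{close}
(g'-1)\widetilde v\equiv a(g)\pmod{\ell^rP}.
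\end{equation}
Let $f$ be large and divisible. By the Chebotarev theorem there is a point $t\in S'(\F_Q)$ whose geometric Frobenius $\varphi_t$ lies in $g\Pi'$, for a suitable choice of \'etale path.

Let $\Gamma_t\subset Y_t\times Y_t$ be the graph of the $Q$-power Frobenius endomorphism. Put
$$\xi=N_0\cdot\mathrm{pr}_{b*}\big(\delta_t\cdot\mathrm{pr}_{12}^*\Gamma_t\cdot\mathrm{pr}_{34}^*\Gamma_t\cdots\mathrm{pr}_{b-2,b-1}^*\Gamma_t\big)\in CH^{n-1}(Y_t).$$
The Frobenius endomorphism acts on $V$ as $Q^{n-1}\varphi_t$. So the geometric class of $\xi$ is $v(\varphi_t)$ times a power of $Q$.

The cycle $z=\iota_*\xi$ therefore has trivial geometric class, and it is represented by some $h\in H$. Up to sign, the image of $h$ in $P/(\varphi-1)P$ is the image of the class of $\xi$ under the connecting map of (\ref{ext}); see \cite[Lemma 9.4]{Jan90}. It is thus a unit multiple of $(\varphi_t-1)\widetilde v$. After changing $h$ by an element of $(\varphi-1)H$, the same holds in $P$. We conclude by (\ref{close}).
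\end{proof}

\subsubsection{From cycles to motivic classes}
\begin{lemma}\label{bock}
There is an integer $N_2\geq1$, independent of $\ell$ and $r$, with the following property. If $f$ is sufficiently divisible and $h\in H$ represents a cycle $z\in CH^n(X_{\F_Q})$, then the reduction of $N_2h$ lies in $c\big(H^{2n-1}_M(X,\Z/\ell^r(n))\big)$.
\end{lemma}

\begin{proof}
Let $F$ be the $q$-power Frobenius endomorphism of $X$, acting by pull-back. Let $R\in\Z[T]$ be its characteristic polynomial on $H^*(X,\Ql)$. It is monic and independent of $\ell$, and $R(0)$ is a power of $p$ up to sign. By Fact \ref{tb}(2) there is an $N'\geq1$ such that $N'R(F)=0$ as an integral correspondence over $\F_q$.

Both $T$ and $q$ are units in the finite ring $\Z[T]/(\ell^r,R)$. So for $f$ sufficiently divisible there is a $\theta\in\Z[T]$ with
$$T^f-Q^n\equiv\ell^r\theta(T)\pmod{R(T)}.$$
The operator $F^f$ acts as $Q^n$ on $CH^n(X_{\F_Q})$ (see \cite{Sou}) and as $Q^n\varphi$ on $H$. Put
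$$z'=N'\theta(F)z,\qquad h'=N'\theta(F)h,\qquad h''=N'Q^nh.$$
Then $h'$ represents $z'$, and
$$\ell^rz'=0,\qquad \ell^rh'=(\varphi-1)h''.$$

By the first equality, $z'$ is the Bockstein of a class in $H^{2n-1}_M(X_{\F_Q},\Z/\ell^r(n))$. Let $\gamma$ be the image of this class in $H^{2n-1}(X_{\F_Q},\Z/\ell^r(n))$. The Bockstein of $\gamma$ in $H^{2n}(X_{\F_Q},\Zl(n))$ is the image of $h'$.

The second equality gives another class with the same Bockstein. Represent $R\Gamma(X,\Zl(n))$ by a bounded complex $C$ of finite free $\Zl$-modules, and $\varphi$ by an endomorphism of $C$. Then $R\Gamma(X_{\F_Q},\Zl(n))$ is the mapping fibre of $\varphi-1$. Represent $h'$ and $h''$ by cocycles, so that $(\varphi-1)h''=\ell^rh'+dy$ for a cochain $y$. In the mapping fibre, the coboundary of $(h'',y)$ is $(0,\ell^rh')$. Hence $(h'',y)$ defines a class $\gamma_0$ modulo $\ell^r$. Its Bockstein is the image of $h'$, and its restriction to $X$ is the reduction of $h''$.

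Adjusting a sign if necessary, $\gamma-\gamma_0$ comes from $H^{2n-1}(X_{\F_Q},\Zl(n))$. The image of this group in $H$ is fixed by $\varphi$. It is torsion, because $H\otimes\Ql$ has weight $-1$. So $N_0\gamma$ restricts on $X$ to the reduction of $N_0N'Q^nh$, and we can take $N_2=N_0N'$.
\end{proof}

We can now conclude. Let $I\subseteq H$ be the $\Zl$-submodule of elements whose reduction lies in $c\big(H^{2n-1}_M(X,\Z/\ell^r(n))\big)$. It contains $\ell^rH$. By Lemmas \ref{span}, \ref{spec} and \ref{bock}, the image of $I$ in $P$ contains $N_1N_2P$. By the induction hypothesis, there is an $N_3\geq1$, independent of $\ell$ and $r$, such that $I$ contains $N_3[Y]\cdot H^{2n-3}(X,\Zl(n-1))$. Therefore $I\supseteq N_1N_2N_3H$.

Finally, $N_0$ kills the cokernel of $H\to H^{2n-1}(X,\Z/\ell^r(n))$. So $N_0N_1N_2N_3$ kills the cokernel of $c$, and Proposition \ref{key} is proved.\qed

\section{Proof of the corollaries}
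We may assume that $X$ is connected of dimension $d$. Fix an elliptic curve $E$. Let $N$ be a common multiple of $(d+3)!$, of the integer in Theorem \ref{main}, and of the finitely many integers which Proposition \ref{key} gives for $X$ and $X\times E$. Let $m$ be prime to $pN$.

\subsection{Proof of Corollary \ref{corfields}}
The groups $H^i_M(E_L,\Z/m(n))$ vanish for $i>n+1$. By \ref{BL}, multiplication by $\tau$ is therefore injective on the motivic cohomology of $E_L$, in all bidegrees.

Let $x$ be a motivic class on $X_L$ with $c(x)=0$. A power of $\tau$ kills $x$, hence also the classes $\alpha_{k*}x$ on $E_L$. So these classes vanish, and
$$N\tau x=\sum_k\beta_{k*}\alpha_{k*}x=0.$$
This proves (1).

From $E_2$ on, the coniveau spectral sequence is the Leray spectral sequence of $\epsilon$ (see \cite{BO}). By \ref{BL} it comes from the exact couple
$$\cdots\to H^i_M(X_L,\Z/m(n-1))\xrightarrow{\tau}H^i_M(X_L,\Z/m(n))\to H^{i-n}(X_L,\cH^n)\to\cdots$$
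By (1), $\tau$ is injective on the image of $\tau$. So the connecting map of the derived couple is zero, and all differentials after $d_2$ vanish. This proves (2).\qed

\begin{remark}\label{sharp}
Let $E$ be ordinary, $X=E^3$ and $L=\F(X)$. Let $\gamma\in CH^3(X\times X)$ represent a multiple $M\pi_3^X$, with $M\geq1$, and let $\ell$ be large. Restricting $\gamma$ to the generic point of the second factor gives a class $x\in CH^3(X_L)/\ell$.

We have $c(x)=0$. Indeed, by Proposition \ref{key} every element of $H^3(X,\Z/\ell(2))$ is motivic, so it dies over $L$, because $H^3_M(L,\Z/\ell(2))=0$.

On the other hand $x\neq0$. Otherwise $\gamma=\ell\gamma'+\gamma''$, with $\gamma''$ supported on $X\times D$ for a divisor $D$. Frobenius eigenvalues on classes supported on a divisor are divisible by $q$, and $E$ is ordinary. So $\gamma''$ is not surjective on $H^3(X,\Ql)$. Then $M/\ell$ is an eigenvalue of the integral correspondence $\gamma'$, which is absurd.
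\end{remark}

\subsection{Proof of Corollary \ref{corF}}
We first show that $c$ is surjective for $i<2n$. For $i=2n-1$ this is Proposition \ref{key}. Let $h\in H^{2n-2}(X,\Z/m)$, and choose $x,y\in H^1(E,\Z/m)$ with cup product $1$. Lift $h\times x$ to $H^{2n-1}_M(X\times E,\Z/m(n))$, multiply by $y\in H^1_M(E,\Z/m(1))$, and push forward to $X$. This lifts $h$ to $H^{2n-2}_M(X,\Z/m(n))$. The other cases follow by multiplying with powers of $\tau$.

By Corollary \ref{corfields}(1), $c$ is injective on the image of $\tau$. This gives (1).

The image of $H^i_M(X,\Z/m(n))$ in \'etale cohomology is the part of coniveau at least $i-n$. So the surjectivity just proved says that $E_\infty^{a,b}=0$ for $b-a\geq3$. Since $E_3=E_\infty$, we get (2).

For (3), let $m=\ell^r$, so that $\ell>d+3$. Consider the spectral sequence relating the groups $H_M^{2n-j}(X,\Z/m(n))$ to $K_j(X;\Z/m)$. It is multiplicative, and the Adams operation $\psi^k$ acts on it, by $k^n$ in weight $n$ (\cite{FS}, \cite{GS}). By \ref{BL} its terms vanish unless $0\leq2n-j\leq2d$.

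Take for $k$ a primitive root modulo $\ell$. Two distinct weights which contribute to the same $K_j$, or which are joined by a differential, differ by at most $d<\ell-1$. The corresponding eigenvalues of $\psi^k$ are thus distinct modulo $\ell$. So the spectral sequence degenerates, and the eigenspaces of $\psi^k$ give a decomposition
$$K_j(X;\Z/m)=\bigoplus_nH^{2n-j}_M(X,\Z/m(n)),$$
in which the Bott element acts as $\tau$. \'Etale $K$-theory is obtained by inverting the Bott element \cite{Tho}, so the map in (3) is the direct sum of the maps $c$. For $j\geq1$ all the summands have $2n-j<2n$. Hence (3) follows from (1) and Corollary \ref{corfields}(1).\qed

\end{document}
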